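# Minimax Estimation of High Dimensional Nonparametric Markov Random Fields by Local Debiasing

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exponent in the rate for estimating a smooth Markov random field is set by the size of its cliques. How the risk depends on the number $p$ of variables has not been known for general graphs. We determine it for every graph of bounded degree. For $\beta$-Hölder potentials the minimax Kullback–Leibler risk is of order $\sum_C n^{-2\beta/(2\beta+|C|)}$, where the sum runs over cliques. The minimax total variation risk is the square root of this quantity, capped at one. No mixing, log-concavity or treewidth condition is imposed, so the results cover fields with long range order. The rate is attained in time linear in $p$ and polynomial in $n$, by a local bias correction of preliminary potentials. When the graph is unknown and cliques have at most $r$ vertices, the rate $pn^{-2\beta/(2\beta+r)}$ is still attained in polynomial time if $\beta<r/2$.

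## 1. Introduction

Images, spatial fields and lattice systems are often modeled by a density that is a product of local factors. If the factors have smoothness $\beta$ and involve at most $r$ variables each, the density can be estimated at rate $\delta=n^{-\beta/(2\beta+r)}$ for any fixed number $p$ of variables. In applications $p$ is large. It then matters how the risk grows with $p$, and whether the best risk can be reached without integrating over $p$ variables.

The difficulty is that local accuracy does not give global accuracy. Each potential can be learned with error about $\delta$, and one might expect a Kullback–Leibler (KL) error of $p\delta^2$. Under strong dependence, however, errors in the potentials can add coherently and shift probability between phases. Potentials that are uniformly within $\delta$ of the truth can produce a KL error of order $p\delta$.

Our main result is that $p\delta^2$ is nevertheless the minimax KL risk, for interactions of any fixed strength. We give the rate for each graph of bounded degree, with no logarithmic factors. For example, learning a Lipschitz field on a square grid to total variation (TV) error $\varepsilon$ takes order $p^2/\varepsilon^4$ observations. Adding up the errors of the potentials gives only $p^4/\varepsilon^4$.

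The second contribution is an estimator that attains the rate using only local computations. Its starting point is that the bias of an estimated potential affects the KL error, to first order, only through integrals against smooth functions. A Neyman orthogonal correction makes those integrals quadratic in the preliminary error. The noise added by the correction is conditionally independent across separated parts of the graph. The correction can be applied to any bounded preliminary learner.

The third contribution concerns unknown graphs. We select interactions by the size of their debiased estimates in a weak norm. For $\beta<r/2$ this attains the minimax rate in polynomial time, with no lower bound on the strength of an edge.

For fixed $p$, the exponent goes back to the log-density spline estimators of Stone (1994). Vandermeulen, Tai and Aragam (2024) obtained it, up to logarithms, for positive Lipschitz Markov densities. Their estimator is intractable, and they asked for a tractable neural one. Kwon et al. (2025) and Fan, Gu and Li (2025) obtained the exponent with diffusion models. These results do not give the order of the risk in $p$. Results that track the dimension include those of Liu et al. (2011) for forests, Janofsky (2015) for pairwise series likelihood estimators that cannot be computed exactly, and Le (2026) for a particular family of loop models. In the parametric case, Devroye, Mehrabian and Reddad (2020) found the minimax TV rate for Ising and Gaussian models by exhaustive search. Daskalakis, Kandiros and Yao (2025) gave polynomial time Ising estimators that are nearly optimal under a log-Sobolev condition and lose powers of $p$ without it.

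We use several existing tools. The preliminary estimator minimizes the interaction screening loss of Vuffray et al. (2016), extended to continuous variables by Shah, Shah and Wornell (2021). The correction is an orthogonal score built from a Riesz representer, as in Chernozhukov et al. (2022) and, for generalized regressions, Chernozhukov et al. (2021). That smooth functionals can converge faster than the function itself is familiar from Bickel and Ritov (2003) and Liang (2021). Conditioning on the complement of separated blocks is the coding device of Besag (1974). Miles and Bhattacharya (2026) use it to debias a regression with network dependence.

Section 2 treats a known graph and Section 3 an unknown graph. All proofs are in the Appendix.

## 2. Fields on a Known Graph

### 2.1 Distributions of Interest

Let $G$ be a graph on $[p]$ with maximum degree at most $d$, and fix $r\le d+1$. Let $H$ be the set of cliques $C$ with $1\le|C|\le r$. Each vertex lies in at most $m=2^d$ of them. The data are $2n$ independent observations $X^1,\dots,X^{2n}$ from a law $P$ on $[0,1]^p$, with $n\ge2$.

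For $\beta>0$ put $\ell=\lceil\beta\rceil-1$. The Hölder norm $\|h\|_{C^\beta}$ is the largest of the sup norms of the derivatives of order at most $\ell$ and the $(\beta-\ell)$-Hölder constants of those of order $\ell$. The norms $\|\cdot\|_1,\|\cdot\|_2$ and the inner product $\langle\cdot,\cdot\rangle$ refer to Lebesgue measure.

**Assumption 1.** $P$ has density proportional to $\exp\{\sum_{C\in H}\varphi_C(x_C)\}$, where $\|\varphi_C\|_{C^\beta}\le L$ for all $C$.

Let $\mathcal M(G)$ be the set of such laws. Throughout, $c$ denotes a positive constant that may change from line to line. It depends on $(\beta,L,d,r)$ and never on $n$, $p$ or $G$. The number $L>0$ is arbitrary.

Call a function of $x_C$ *centered* if its integral over each $x_i$, $i\in C$, is zero. Let $I_i$ denote integration over $x_i$ and set
$$f_C=\prod_{i\in C}(\mathrm{Id}-I_i)\prod_{i\notin C}I_i\sum_{D\in H}\varphi_D .$$
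Then $f_C$ is centered, vanishes unless $C\in H$, and has $\|f_C\|_{C^\beta}\le2^{d+r}L$. The density of $P$ is proportional to $\exp\{\sum_Cf_C\}$. Centered functions on different sets are orthogonal.

The rates will be expressed through
$$\delta_s=n^{-\beta/(2\beta+s)},\qquad R(G)=\sum_{C\in H}\delta_{|C|}^2\le c\,p\,\delta_r^2 .$$

**Example 1 (Lattice fields).** For the square grid with $r=2$, $R(G)$ is of order $pn^{-\beta/(\beta+1)}$.

**Example 2 (Lipschitz Markov densities).** By the Hammersley–Clifford theorem, a positive Lipschitz density that is Markov to $G$ satisfies Assumption 1 for some $L$. Here $\beta=1$ and $r$ is the clique number. This is the class studied by Vandermeulen, Tai and Aragam (2024).

**Example 3 (A ferromagnet).** Let $G$ be 18-regular with second largest adjacency eigenvalue at most 9. Such graphs exist for infinitely many $p$ (Lubotzky, Phillips and Sarnak, 1988). Put $\sigma_i=\cos(\pi x_i)$. Let $P_h$ have density proportional to $\exp\{2\sum_{\{i,j\}\in E(G)}\sigma_i\sigma_j+h\sum_i\sigma_i\}$.

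**Proposition 2.1.** *In Example 3, for every $h>0$,*
$$\mathrm{KL}(P_0\|P_h)\ge hp/2-\log4,\qquad \mathrm{TV}(P_0,P_h)\ge1/4-e^{-hp/2}.$$

The potentials of $P_0$ and $P_h$ differ by at most $h$. Thus no bound on the size of the errors in the potentials, even at the optimal rate, can by itself deliver the risk $p\delta_r^2$.

### 2.2 Estimation

Let $\Pi_j$ be the $L^2[0,1]$ projection onto piecewise polynomials of degree at most $\ell$ on dyadic intervals of length $2^{-j}$. We use the same symbol for its kernel and for its tensor powers. For $|C|=s$, let $J$ be the least integer with $2^J\ge n^{1/(2\beta+s)}$. Put $K_C=2^{sJ}$, so that $K_C\le2^sn\delta_s^2$. Define
$$k_C(z,x)=\prod_{i\in C}\{\Pi_J(z_i,x_i)-1\},\qquad Q_Ch(z)=\int k_C(z,x)h(x)\,dx .$$
The operator $Q_C$ is the projection onto the space $V_C$ of centered piecewise polynomials, and $Q_Cf_C=\Pi_Jf_C$.

For $B\subseteq[p]$, write $q_B(x)$ for the conditional density of $X_B$ given $X_{B^c}$. Suppose $B$ contains every clique that contains $C$. Centering then gives
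$$Q_Cf_C(z)=\int k_C(z,x_C)\log q_B(x)\,dx_B\qquad\text{for every }x_{B^c}.$$
The right side is a linear functional of $\log q_B$. Its Riesz representer, for the inner product given by conditional covariance, is $k_C/q_B$. Given preliminary potentials $\tilde f$ with conditional densities $\tilde q_B$, we therefore define
$$\hat f_{C,B}(z)=Q_C\tilde f_C(z)+\frac1n\sum_{t=n+1}^{2n}\frac{k_C(z,X^t_C)}{\tilde q_B(X^t)} .\tag{2.1}$$
Evaluating $\tilde q_B$ requires an integral over $|B|$ variables only.

For the preliminary step, fix in each dyadic cell the same product grid of $(\ell+1)^{|C|}$ interior *nodes*. On piecewise polynomials, the maximum over nodes is equivalent to the sup norm. Fix a constant $M$ with $\|Q_Cf_C\|_\infty\le M$ for all laws in the model. For a family $S$ of sets, put
$$\mathcal G_S=\Big\{\sum_{C\in S}h_C:\ h_C\in V_C,\ |h_C|\le M\text{ at all nodes}\Big\}.$$

The estimator is computed as follows.

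1. For each vertex $i$, let $S_i=\{C\in H:i\in C\}$. Find $\hat g_i=\sum_C\hat g_{i,C}\in\mathcal G_{S_i}$ that minimizes, to within $1/n$, the convex loss
$$\frac1n\sum_{t=1}^n e^{-g(X^t)} .\tag{2.2}$$
2. Put $\tilde f_C=\hat g_{i,C}$, where $i=\min C$.
3. Let $B(C)$ consist of $\min C$ and its neighbors. Put $\hat f_C=\hat f_{C,B(C)}$.
4. Let $\hat P$ have density proportional to $\exp\{\sum_{C\in H}\hat f_C\}$.

The output is the list of potentials. We make no claim about the cost of normalizing $\hat P$ or of sampling from it.

### 2.3 Risk Bounds

We first record the mean square rate of the preliminary estimator.

**Theorem 2.2.** *Under Assumption 1, steps 1 and 2 give $\sum_{C\in H}\mathrm E\|\tilde f_C-f_C\|_2^2\le cR(G)$.*

The next result does not depend on how the preliminary potentials were obtained.

**Assumption 2.** The functions $\tilde f_C$, $C\in H$, depend only on $X^1,\dots,X^n$. They are centered and bounded by a constant, on which $c$ may also depend.

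**Theorem 2.3.** *Under Assumptions 1 and 2, steps 3 and 4 give*
$$\mathrm E\,\mathrm{KL}(P\|\hat P)\le c\Big\{R(G)+\sum_{C\in H}\mathrm E\|\tilde f_C-f_C\|_2^2\Big\}.$$

After the correction the preliminary error enters quadratically, in contrast with Proposition 2.1. Together with a lower bound, this gives the minimax risk.

**Theorem 2.4.** *For all $n\ge2$, all $p$, and every $G$ of maximum degree at most $d$,*
$$\inf_{\hat P}\sup_{P\in\mathcal M(G)}\mathrm E\,\mathrm{KL}(P\|\hat P)\asymp R(G),\qquad \inf_{\hat P}\sup_{P\in\mathcal M(G)}\mathrm E\,\mathrm{TV}(P,\hat P)\asymp\min\{1,\sqrt{R(G)}\}.$$
*The implied constants depend only on $(\beta,L,d,r)$. Steps 1–4 attain both rates with $p\cdot\mathrm{poly}(n)$ arithmetic operations and evaluations of the exponential function.*

If $G$ has order $p$ cliques of size $r$, the sample size needed for small TV error $\varepsilon$ is therefore of order $(p/\varepsilon^2)^{1+r/(2\beta)}$. The KL statement remains informative for $p$ much larger than $n$, since it gives the optimal risk per variable.

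## 3. Fields on an Unknown Graph

### 3.1 Estimation

Suppose now that only $(\beta,L,d,r)$ are known. Let $\mathcal M$ be the union of the classes $\mathcal M(G)$ over graphs of maximum degree at most $d$.

Edges that are too weak to detect will be omitted, and Proposition 2.1 shows that their combined effect may be large. We therefore measure an interaction in the norm that controls this effect. With $\Delta_0=\Pi_0$ and $\Delta_j=\Pi_j-\Pi_{j-1}$, define
$$\|h\|_*=\sum_{j\ge0}2^{-j\beta}\|\Delta_jh\|_1 .\tag{3.1}$$

The algorithm is modified as follows.

1. For each $i$, minimize (2.2) to within $1/n$ over the union of the sets $\mathcal G_S$, where $S=\{C:i\in C\subseteq\{i\}\cup N,\ |C|\le r\}$ and $N$ ranges over sets of at most $d$ other vertices. Call the result $\hat g_i$ and the chosen set $N_i$.
2. Join $i$ and $j$ if $j\in N_i$ and $i\in N_j$. Let $\tilde H$ be the set of cliques of size at most $r$ in this graph. Put $\tilde f_C=\hat g_{\min C,\,C}$ for $C\in\tilde H$, and $\tilde f_C=0$ otherwise.
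3. For $s=r,r-1,\dots,1$, do the following.
   - (a) For every $C\subseteq[p]$ of size $s$, let $B(C)$ be the union of $C$ and all strict supersets of $C$ that lie in $\tilde H$ or have already been selected. Put $\hat f_C=\hat f_{C,B(C)}$.
   - (b) For each vertex, rank the sets of size $s$ containing it by decreasing $\|\hat f_C\|_*$. Select $C$ if it is among the first $m$ at each of its vertices.
4. Let $\hat P$ have density proportional to $\exp\{\sum_{C\text{ selected}}\hat f_C\}$.

In step 3(b), $\|\cdot\|_*$ may be replaced by any quantity within constant factors of it. One such quantity replaces each $L^1$ norm in (3.1) by an average over nodes.

### 3.2 Risk Bounds

**Theorem 3.1.** *Suppose $\log(np)\le\min\{\delta_r^{-2},\sqrt n\}$. The estimator of Section 3.1 uses $p^{d+1}\mathrm{poly}(n)$ operations and satisfies*
$$\sup_{P\in\mathcal M}\mathrm E\,\mathrm{KL}(P\|\hat P)\le c\,p\Big\{n^{-2\beta/(2\beta+r)}+\frac{\log(np)}{\sqrt n}\Big\}.$$

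**Corollary 3.2.** *Suppose $\beta<r/2$, $p\ge r$, and $\log(np)\le n^\gamma$ with $\gamma=\min\{r-2\beta,4\beta\}/(4\beta+2r)$. Then the minimax risks over $\mathcal M$ are of order $p\delta_r^2$ in KL and $\min\{1,\sqrt p\,\delta_r\}$ in TV. Both are attained in polynomial time.*

**Remark 3.3.** For $\beta=r/2$, Theorem 3.1 is within a factor $\log(np)$ of the minimax rate. For $\beta>r/2$ the gap is polynomial, and we do not determine whether a polynomial time method can close it.

Without a time limit it can be closed. Given $N$ densities and $n$ further observations, the progressive mixture has expected KL risk at most that of the best density plus $(\log N)/n$ (Yang, 2000). Apply this to the estimators of Section 2 for each of the at most $(p+1)^{dp}$ graphs. Theorem 2.4 then gives risk at most $cp\{\delta_r^2+\log(p+1)/n\}$ for every $\beta$.

## Appendix: Proofs

### Preliminary facts

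**Kernels.** The one-dimensional kernel $\Pi_j(z,x)$ is bounded by $c2^j$ and vanishes unless $z$ and $x$ share a dyadic interval. Hence $\Pi_j$, $\Delta_j$ and $Q_C$ have norm at most $c$ on $L^1$ and $L^\infty$. These operators commute. The kernel $k_C$ is symmetric, is centered in each argument, and satisfies
$$|k_C|\le cK_C,\qquad\|k_C(z,\cdot)\|_1\le c,\qquad\|k_C(z,\cdot)\|_2^2\le cK_C .\tag{A.1}$$
Taylor's theorem on each cell gives $\|h-\Pi_jh\|_\infty\le c2^{-j\beta}\|h\|_{C^\beta}$. It follows that
$$\|h\|_*\le c\|h\|_1,\qquad\|Q_Ch\|_*\le c\|h\|_*,\qquad\|f_C-Q_Cf_C\|_*+\|f_C-Q_Cf_C\|_2^2\le c\delta_{|C|}^2 .\tag{A.2}$$
For the last bound, note that $\|f_C-\Pi_Jf_C\|_*\le c\sum_{j>J}2^{-2j\beta}$.

**Local densities.** Let $|B|\le c$. As a function of $x_B$, $q_B$ is proportional to the exponential of a bounded number of potentials. So it lies between $1/c$ and $c$ and has Hölder norm at most $c$, uniformly in $x_{B^c}$. By averaging, the same holds for the marginal density of $X_B$.

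**Separation.** Consider a list of sets of bounded size in which each vertex appears a bounded number of times. Greedy coloring splits the list into at most $c$ classes, such that sets in one class are disjoint and are not joined by an edge of $G$. Given the variables outside the union of a class, the blocks $X_B$ in that class are independent with densities $q_B$.

**Concentration.** We use Talagrand's inequality in the following form (Bousquet, 2002). Let $W=\sup_\phi|(P_n-P)\phi|$, where $P_n$ is the empirical measure of $n$ observations. Suppose the class is separable, with $\|\phi\|_\infty\le U$ and $P\phi^2\le\sigma^2$. Then, with probability at least $1-e^{-x}$,
$$W\le c_0\big(\mathrm EW+\sigma\sqrt{x/n}+Ux/n\big),\tag{A.3}$$
where $c_0$ is universal.

**Lemma A.1.** *Let $h$ be a bounded function of at most $r$ variables.*

*(i) If $\|v\|_\infty\le1$ and $\|v-\Pi_jv\|_\infty\le2^{-j\beta}$ for all $j$, then $|\langle h,v\rangle|\le c\|h\|_*$. In particular $|\langle h,v\rangle|\le c\|h\|_*\|v\|_{C^\beta}$ for every Hölder function $v$.*

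*(ii) If $h$ is a function of $x_D$, $C\subsetneq D$, and $Th(x_C)=\mathrm E\,h(x_C,X_{D\setminus C})$, then $\|Th\|_*\le c\|h\|_*$ and $\|Th\|_2\le c\|h\|_2$.*

*Proof.* Part (i) follows from $\langle h,v\rangle=\sum_j\langle\Delta_jh,\Delta_jv\rangle$ and $\|\Delta_jv\|_\infty\le c2^{-j\beta}$.

For (ii), let $w$ be the density of $X_{D\setminus C}$ and put $v=\sum_j2^{-j\beta}\Delta_j\,\mathrm{sign}(\Delta_jTh)$. Then $\|v\|_\infty\le c$, $\|v-\Pi_jv\|_\infty\le c2^{-j\beta}$, and
$$\|Th\|_*=\langle Th,v\rangle=\langle h,v\otimes w\rangle .$$
Since $\Pi_j(v\otimes w)=\Pi_jv\otimes\Pi_jw$ and $w$ is Hölder, part (i) applies to a constant multiple of $v\otimes w$. The $L^2$ bound follows from Jensen's inequality and $w\le c$. ∎

For bounded $h$ on $[0,1]^p$, define
$$\Lambda(h)=\log\int e^h\,dP-\int h\,dP .$$
This is the KL divergence from $P$ to the law proportional to $e^h\,dP$. It is convex, so
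$$\Lambda(h_1+\dots+h_N)\le\frac1N\sum_{a=1}^N\Lambda(Nh_a).\tag{A.4}$$

**Lemma A.2.** *Let $\mathcal H$ be any family of sets of size at most $r$, with each vertex in at most $c$ of them. If $\|h_C\|_\infty\le c$ for all $C$, then*
$$\Lambda\Big(\sum_{C\in\mathcal H}h_C\Big)\le c\sum_{C\in\mathcal H}\big(\|h_C\|_*+\|h_C\|_2^2\big).$$

*Proof.* Split $\mathcal H$ into $N\le c$ separated classes. By (A.4), it suffices to treat $Nh_C$ with $C$ ranging over one class. By boundedness and Lemma A.1(i), for every value of $X_{C^c}$,
$$\mathrm E[e^{Nh_C}\mid X_{C^c}]\le1+N\langle h_C,q_C\rangle+c\|h_C\|_2^2\le\exp\{c\|h_C\|_*+c\|h_C\|_2^2\}.$$
Multiply these bounds using conditional independence. Finally, Lemma A.1(i) also gives $|\int h_C\,dP|\le c\|h_C\|_*$. ∎

The next lemma is the orthogonality property of (2.1). The preliminary potentials are held fixed, and we write $e_D=f_D-\tilde f_D$.

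**Lemma A.3.** *Suppose the $\tilde f_D$ are centered and bounded by $c$. Suppose they vanish outside the cliques of size at most $r$ of some graph with maximum degree at most $d$. Let $C\subseteq B$ with $1\le|C|\le r$ and $|B|\le c$. Then*
$$\mathrm E\Big[\frac{k_C(z,X_C)}{\tilde q_B(X)}\,\Big|\,X_{B^c}\Big]=\sum_{D:\,D\cap B=C}Q_C\big[e_D(\cdot,X_{D\setminus C})\big](z)+\rho_{C,B}(z;X_{B^c}),$$
*where $|\rho_{C,B}|\le c$ and*
$$\mathrm E\|\rho_{C,B}(\cdot\,;X_{B^c})\|_1\le c\sum_{D\cap B\ne\emptyset}\|e_D\|_2^2 .$$

*Proof.* Put $u=\sum_{D\cap B\neq\emptyset}e_D$. This sum has at most $2m|B|$ nonzero terms, so $|u|\le c$. We have $q_B/\tilde q_B=e^{u-a}$, where $a=\log\int e^u\tilde q_B\,dx_B$ does not depend on $x_B$. Since $e^a-1=\int(e^u-1)\tilde q_B\,dx_B$, we have $|a|\le c\int|u|\,dx_B$. Therefore
$$q_B/\tilde q_B=1-a+u+\omega,\qquad0\le\omega\le c,\qquad\int\omega\,dx_B\le c\int u^2\,dx_B .$$

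The conditional expectation in the lemma equals $\int k_C(z,x_C)(q_B/\tilde q_B)\,dx_B$. The term $1-a$ contributes zero because $k_C$ is centered. Now consider a term $e_D$ of $u$.

- If $C\not\subseteq D$, integrating $k_C$ over a variable in $C\setminus D$ gives zero.
- If $D\cap B\not\subseteq C$, integrating $e_D$ over a variable in $(D\cap B)\setminus C$ gives zero.

Only the sets with $D\cap B=C$ remain, and they give the displayed sum.

The remainder is $\rho_{C,B}=Q_C\int\omega\,dx_{B\setminus C}$. Its bounds follow because $Q_C$ is bounded on $L^1$ and $L^\infty$ and each $X_{D\setminus B}$ has a bounded density. ∎

**Lemma A.4.** *Fix $i$ and put $g_i=\sum_{C\ni i}f_C$. Let $\mathfrak S$ be a list of families of sets. Suppose each family involves at most $d+1$ vertices, includes $\{i\}$, and consists of sets of size at most $r$ containing $i$. Suppose some $S^*\in\mathfrak S$ contains $S_i$. Put $\epsilon^2=\max_{S\in\mathfrak S}\sum_{C\in S}\delta_{|C|}^2$. If $\hat g$ minimizes (2.2) over $\bigcup_{S\in\mathfrak S}\mathcal G_S$ to within $1/n$, then*
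$$\Pr(\|\hat g-g_i\|_2>v)\le|\mathfrak S|\,e^{-nv^2/c}\qquad\text{for all }v\ge c\epsilon .$$

*Proof.* Let $g$ be bounded by $c$, depend on at most $c$ variables, and satisfy $I_ig=0$. Put $u=g_i-g$ and $Z_i=\int e^{g_i}dx_i$. Since $q_{\{i\}}=e^{g_i}/Z_i$ and $I_iu=0$,
$$Pe^{-g}-Pe^{-g_i}=\mathrm E\Big[Z_i^{-1}\int(e^u-1-u)\,dx_i\Big]\asymp\|u\|_2^2 .\tag{A.5}$$
Let $g^*=\sum_{C\ni i}Q_Cf_C$. Then $g^*\in\mathcal G_{S^*}$ and $\|g^*-g_i\|_2\le c\epsilon$. Note also that $\epsilon^2\ge1/n$.

Let $v\ge c_1\epsilon$, with $c_1$ to be chosen large. Suppose $\hat g\in\mathcal G_S$ and $\|\hat g-g^*\|_2>v$. Take $g$ on the segment from $g^*$ to $\hat g$ with $\|g-g^*\|_2=v$. Convexity gives $P_n(e^{-g}-e^{-g^*})\le1/n$. By (A.5), $P(e^{-g}-e^{-g^*})\ge2\kappa v^2$ for a constant $\kappa>0$, and $1/n\le\kappa v^2$ when $c_1$ is large. Hence
$$W_S:=\sup_g|(P_n-P)(e^{-g}-e^{-g^*})|\ge\kappa v^2 .$$
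Here the supremum runs over $g$ in the convex hull of $\mathcal G_S\cup\{g^*\}$ with $\|g-g^*\|_2\le v$.

These differences $g-g^*$ lie in a linear space of dimension at most $cn\epsilon^2$, and their $L^2(P)$ norms are at most $cv$. Symmetrization and the contraction inequality give $\mathrm EW_S\le cv\epsilon$. Apply (A.3) with $\sigma=cv$, $U=c$ and $x=\theta nv^2$. With probability at least $1-e^{-\theta nv^2}$,
$$W_S\le c\big(v\epsilon+\sqrt\theta\,v^2+\theta v^2\big).$$
This is less than $\kappa v^2$ for small $\theta$ and large $c_1$. A union bound over $S$ and the triangle inequality finish the proof. ∎

### Proof of Proposition 2.1

Let $\bar\sigma=p^{-1}\sum_i\sigma_i$ and let $A$ be the adjacency matrix. The exponent of $P_0$ is $\sigma'A\sigma\le9p(1+\bar\sigma^2)$. This is at most $11.25p$ when $|\bar\sigma|\le1/2$. On $[0,1/10]^p$ the exponent is at least $16.2p$, because $\cos^2(\pi/10)\ge0.9$. Thus
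$$P_0(|\bar\sigma|\le1/2)\le10^pe^{-4.95p}\le1/2 .$$
By the symmetry $x\mapsto1-x$, $\bar\sigma$ has mean zero, and each of the events $\{\bar\sigma>1/2\}$ and $\{\bar\sigma<-1/2\}$ has probability at least $1/4$. Hence
$$\mathrm{KL}(P_0\|P_h)=\log\int e^{hp\bar\sigma}dP_0\ge hp/2-\log4 .$$
Also $\int e^{hp\bar\sigma}dP_0\ge1$, so $P_h(\bar\sigma<-1/2)\le e^{-hp/2}$. This gives the TV bound. ∎

### Proof of Theorem 2.2

Apply Lemma A.4 with $\mathfrak S=\{S_i\}$ and integrate the tail. By orthogonality,
$$\sum_{C\in S_i}\mathrm E\|\hat g_{i,C}-f_C\|_2^2=\mathrm E\|\hat g_i-g_i\|_2^2\le c\sum_{C\in S_i}\delta_{|C|}^2 .$$
Summing over $i$ gives the bound $cR(G)$. ∎

### Proof of Theorem 2.3

Condition on $X^1,\dots,X^n$. Every clique containing $C$ lies in $B=B(C)$. So the sum in Lemma A.3 reduces to $Q_Ce_C$.

Let $\zeta_C^t(z)$ be $k_C(z,X^t_C)/\tilde q_B(X^t)$ minus its conditional expectation given $X^t_{B^c}$. Then $\hat f_C-f_C=b_C+\xi_C$, where
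$$b_C=Q_Cf_C-f_C+\frac1n\sum_t\rho_{C,B}(\cdot\,;X^t_{B^c}),\qquad\xi_C=\frac1n\sum_t\zeta_C^t .$$
By (A.4),
$$\mathrm{KL}(P\|\hat P)\le\tfrac12\Lambda\Big(2\sum_Cb_C\Big)+\tfrac12\Lambda\Big(2\sum_C\xi_C\Big).$$

*The bias term.* The $b_C$ are bounded by $c$. Use (A.2), Lemma A.3 and the inequality $\|h\|_2^2\le\|h\|_\infty\|h\|_1$ to get
$$\mathrm E\big(\|b_C\|_*+\|b_C\|_2^2\big)\le c\delta_{|C|}^2+c\sum_{D\cap B(C)\ne\emptyset}\|e_D\|_2^2 .$$
Each $D$ meets at most $c$ of the blocks $B(C)$. Lemma A.2 therefore gives
$$\mathrm E\Lambda\Big(2\sum_Cb_C\Big)\le cR(G)+c\sum_D\|e_D\|_2^2 .$$

*The noise term.* Split $H$ into $N\le c$ classes whose blocks $B(C)$ are separated. Fix a class $\mathcal C$ and a point $z\in[0,1]^p$. By (A.1), $|\zeta^t_C(z_C)|\le cK_C\le cn$. This variable has conditional mean zero and conditional variance at most $cK_C$. Hence
$$\mathrm E\big[\exp\{2N\zeta_C^t(z_C)/n\}\mid X^t_{B(C)^c}\big]\le\exp(cK_C/n^2).$$
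The variable $\zeta^t_C(z_C)$ depends only on the coordinates in $B(C)$ and its neighbors. Given the coordinates of $X^t$ outside the blocks of $\mathcal C$, these variables are therefore independent across $C\in\mathcal C$. Different observations are also independent. With $\xi(z)=2N\sum_{C\in\mathcal C}\xi_C(z_C)$, it follows that
$$\mathrm Ee^{\xi(z)}\le\exp\Big(c\sum_{C\in\mathcal C}K_C/n\Big)\le e^{cR(G)},\qquad\mathrm E\xi(z)=0 .$$
Jensen's inequality and Fubini's theorem give
$$\mathrm E\Lambda(\xi)\le\log\int\mathrm Ee^{\xi(z)}\,dP(z)\le cR(G).$$
Combine the classes by (A.4), and average over the first half of the data. ∎

### Proof of Theorem 2.4

*Upper bounds and cost.* The risk bounds follow from Theorems 2.2 and 2.3, Pinsker's inequality, and $\mathrm{TV}\le1$.

Step 1 consists of $p$ convex programs, each with $O(n)$ variables and linear constraints. Each can be solved to accuracy $1/n$ in $\mathrm{poly}(n)$ operations.

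The normalizer of $\tilde q_B$ is an integral, in bounded dimension, of the exponential of a bounded piecewise polynomial. A Riemann sum with $\mathrm{poly}(n)$ points computes it with relative error at most $1/n$. Using this value changes $a$ in the proof of Lemma A.3 by $O(1/n)$, and $a$ still does not depend on $x_B$. The bound on $\mathrm E\|\rho_{C,B}\|_1$ then grows by at most $c/n^2$, which is absorbed by $\delta_{|C|}^2$.

*A product inequality.* Let $\mu_l,\nu_l$, $l\le k$, be probability measures and put $\bar D=\sum_l\mathrm{TV}(\mu_l,\nu_l)$. Then
$$\mathrm{TV}\big(\otimes_l\mu_l,\otimes_l\nu_l\big)\ge c^{-1}\min\{1,\bar D/\sqrt k\}.\tag{A.6}$$
This is a special case of a result of Kontorovich (2025), and we include a short proof. Assume $\bar D>0$. Choose sets $A_l$ with $\mu_l(A_l)-\nu_l(A_l)=\mathrm{TV}(\mu_l,\nu_l)$. Consider the characteristic function of the number of coordinates that fall in their sets, at $\tau=\min\{k^{-1/2},1/(2\bar D)\}$.

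Under either product law it is a product of factors $1-y+ye^{i\tau}$ with $y\in[0,1]$. Such a factor has squared modulus in $[1-\tau^2/4,1]$. Its argument has derivative $\sin\tau/|1-y+ye^{i\tau}|^2$ in $y$. So both characteristic functions have modulus at least $3/4$, and their arguments differ by some $\theta$ with
$$\bar D\sin\tau\le\theta\le4\bar D\tau/3\le2/3 .$$
Their distance is at least $(3/4)\sin\theta$, and it is at most twice the TV distance. This proves (A.6).

*The lower bound for TV.* For some $s\le r$, the cliques of size $s$ contribute at least $R(G)/r$ to $R(G)$. Greedy selection gives disjoint cliques $C_1,\dots,C_k$ of size $s$ with $k\delta_s^2\ge R(G)/c$.

Let $T=32\lceil n^{1/(2\beta+s)}\rceil$ and $K=T^s$. Fix a smooth nonzero $\psi$ with compact support in $(0,1)^s$, with $\int\psi=0$ and $|\psi|\le1$. Let $\psi_1,\dots,\psi_K$ be its rescaled copies on the cubes of side $1/T$. For $w\in\{0,1\}^K$, define the density
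$$\mu_w=1+\alpha\sum_jw_j\psi_j,\qquad\alpha=\alpha_0T^{-\beta}.$$
For a small constant $\alpha_0$ we have $\|\log\mu_w\|_{C^\beta}\le L$. For $\mathbf w=(w^1,\dots,w^k)$, let $P_{\mathbf w}$ make the blocks $X_{C_l}$ independent with densities $\mu_{w^l}$, and all other coordinates independent and uniform. Then $P_{\mathbf w}\in\mathcal M(G)$.

The Varshamov–Gilbert bound (Tsybakov, 2009, Lemma 2.9) gives a set $\Omega$ of at least $2^{kK/8}$ such vectors, at pairwise Hamming distance at least $kK/8$. For two of them $\bar D\ge\alpha k/c$. By (A.6), their TV distance is at least $c^{-1}\min\{1,\alpha\sqrt k\}$.

The KL divergence from the law of the sample to the uniform law is at most $2nk\alpha^2\le2\alpha_0^2kK$. This is at most $\frac14\log|\Omega|$ for small $\alpha_0$. Also $\log2\le\frac14\log|\Omega|$, since $K\ge32$. Fano's inequality shows that every test errs with probability at least $1/2$ under the uniform prior on $\Omega$. The Bayes TV risk is therefore at least
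$$c^{-1}\min\{1,\delta_s\sqrt k\}\ge c^{-1}\min\{1,\sqrt{R(G)}\}.$$

*The lower bound for KL.* The same argument with $k=1$ gives a prior on a single block with Bayes TV risk at least $\delta_s/c$. By the inequalities of Pinsker and Jensen, its Bayes KL risk is at least $\delta_s^2/c$. Put independent copies of this prior on the $k$ blocks. The Bayes estimator for KL loss is the posterior mean, which is the product of the posterior means of the blocks. The Bayes risks thus add, and their sum is at least $k\delta_s^2/c\ge R(G)/c$. ∎

### Proof of Theorem 3.1

Put $\lambda=\log(np)$ and $\eta=\delta_r^2+\lambda/\sqrt n$.

*Step 1: the preliminary estimator.* Apply Lemma A.4 with $|\mathfrak S|\le(d+1)p^d$ and $\epsilon^2\le m\delta_r^2$. With probability at least $1-n^{-2}$,
$$\|\hat g_i-g_i\|_2^2\le c(\delta_r^2+\lambda/n)\qquad\text{for all }i .$$
For every $C$, $\tilde f_C$ equals $\hat g_{i,C}$ for some $i\in C$. This holds by definition if $C\in\tilde H$. Otherwise there are $i,j\in C$ with $j\notin N_i\cup\{i\}$, and both functions are zero. By orthogonality, on the event above,
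$$\|e_C\|_2^2\le c\eta\qquad\text{for all }C.\tag{A.7}$$
From now on we condition on the first half of the data and assume (A.7).

*Step 2: the noise.* A vertex lies in at most $m$ members of $\tilde H$ and at most $rm$ selected sets. So $|B(C)|\le b:=r(1+m+rm)$. For a fixed pair $C\subseteq B$ with $|C|=s\le r$ and $|B|\le b$, put $\xi=\hat f_{C,B}-\mathrm E\hat f_{C,B}$. We claim that, with probability at least $1-n^{-2}$, simultaneously for all such pairs,
$$\|\xi\|_*\le c\eta,\qquad\|\xi\|_2^2\le c\eta,\qquad\|\xi\|_\infty\le c.\tag{A.8}$$
There are at most $cp^b$ pairs. It therefore suffices to prove each bound with failure probability $e^{-x}$, where $x$ is a large constant times $\lambda$.

For the first bound, $\|\Delta_jk_C(\cdot,y)\|_2^2\le c2^{js}$ when $j\le J$, and $\Delta_jk_C(\cdot,y)=0$ when $j>J$. Thus
$$\mathrm E\|\xi\|_*\le\frac c{\sqrt n}\sum_{j\le J}2^{j(s/2-\beta)}\le c\Big(\delta_s^2+\frac{\log n}{\sqrt n}\Big).$$
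By (A.1) and (A.2), changing one observation changes $\|\xi\|_*$ by at most $c/n$. The bounded differences inequality adds $c\sqrt{\lambda/n}\le c\eta$.

For the second bound, apply (A.3) to the functions $Q_Ch(X_C)/\tilde q_B(X)$ with $\|h\|_2\le1$. Here $\sigma\le c$, $U\le c\sqrt{K_C}$ and $\mathrm E\|\xi\|_2\le c\sqrt{K_C/n}\le c\delta_r$. This gives
$$\|\xi\|_2\le c\big(\delta_r+\sqrt{\lambda/n}+\delta_r\lambda/\sqrt n\big),$$
which suffices because $\lambda\le\sqrt n$.

For the third bound, apply Bernstein's inequality at each of the at most $cn$ nodes. This gives $\|\xi\|_\infty\le c(\delta_r\sqrt\lambda+\delta_r^2\lambda)\le c$.

Since (A.8) holds for all pairs, it applies to the data dependent blocks $B(C)$.

*Step 3: induction on the size of a set.* On the events (A.7) and (A.8), we show for $s=r,\dots,1$ that every $C$ of size $s$ satisfies
$$\|\hat f_C-f_C\|_*+\|\hat f_C-f_C\|_2^2\le c\eta,\qquad\|\hat f_C-f_C\|_\infty\le c,\tag{A.9}$$
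and that
$$\|f_C\|_*+\|f_C\|_2^2\le c\eta\qquad\text{if $C$ is not selected.}\tag{A.10}$$
There are only $r$ stages, so the constants stay bounded.

Suppose (A.10) holds for sets of size greater than $s$. Let $|C|=s$ and $B=B(C)$. Lemma A.3 gives
$$\hat f_C-f_C=(Q_Cf_C-f_C)+\xi+\mathrm E\rho_{C,B}+\sum_{D\ne C,\ D\cap B=C}Q_CTe_D ,$$
where the expectations are evaluated for the fixed pair $(C,B)$. The first three terms obey the bounds in (A.9), by (A.2), (A.8), Lemma A.3 and (A.7).

A set $D$ in the last sum strictly contains $C$ and is not contained in $B$. By the definition of $B$, it is neither in $\tilde H$ nor selected. So $e_D=f_D$, and (A.10) applies to $D$. At most $m$ of these functions are nonzero. Lemma A.1(ii) and (A.2) now give (A.9).

Next let $C$ be unselected. If $C\notin H$, then (A.10) is trivial. If $C\in H$, there is a vertex $i\in C$ at which $m$ other sets of size $s$ rank ahead of $C$. At most $m-1$ of them belong to $H$. So one of them, say $C'$, has $f_{C'}=0$. By (A.9),
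$$\|f_C\|_*\le\|\hat f_C\|_*+c\eta\le c\|\hat f_{C'}\|_*+c\eta\le c\eta .$$
Lemma A.1(i) gives $\|f_C\|_2^2=\langle f_C,f_C\rangle\le c\|f_C\|_*$. This proves (A.10).

*Step 4: the risk.* Apply Lemma A.2 to the sets that are selected or lie in $H$. Take $h_C=\hat f_C-f_C$ for selected sets and $h_C=-f_C$ for the others. On the events above, $\mathrm{KL}(P\|\hat P)\le cp\eta$.

These events fail with probability at most $2n^{-2}$. By (A.1), we always have
$$\mathrm{KL}(P\|\hat P)\le2\Big\|\sum_Ch_C\Big\|_\infty\le cpn .$$
The failure event thus contributes at most $cp/n\le cp\eta$ to the risk.

The algorithm solves $O(p^{d+1})$ convex programs and computes $O(p^r)$ corrections. Each costs $\mathrm{poly}(n)$, as in the proof of Theorem 2.4. ∎

### Proof of Corollary 3.2

The condition on $\log(np)$ implies the hypothesis of Theorem 3.1, and also $\log(np)/\sqrt n\le\delta_r^2$. The upper bounds follow, using Pinsker's inequality for TV. For the lower bounds, apply Theorem 2.4 to a graph made of $\lfloor p/r\rfloor$ disjoint cliques of size $r$ and isolated vertices. ∎
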